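\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{The Sobolev Jordan--Sch\"onflies Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Y}{\mathbb Y}
\newcommand{\W}{\mathscr W}
\newcommand{\E}{\mathcal D}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[An explicit Sobolev Jordan--Sch\"onflies extension]{An explicit extension for the Sobolev Jordan--Sch\"onflies problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a homeomorphism of the unit circle onto a Jordan curve, and suppose that $\varphi$ is the trace of a $\W^{1,p}$-mapping. Koski and Onninen proved that $\varphi$ extends to a $\W^{1,p}_{\loc}$-homeomorphism of the plane if the curve is a quasicircle, or if it is piecewise smooth and $p\ne2$. We give short proofs of these theorems and their companions. {\bf First}, for a quasicircle we write the extension down: it is the Riemann map composed with a Beurling--Ahlfors average with kernel $N(1-t)^{N-1}$. One use of H\"older's inequality bounds its differential pointwise by a difference quotient of $\varphi$. {\bf Second}, opening the cusps reduces piecewise smooth curves to quasicircles, and also gives the criterion for $p=2$. {\bf Third}, we deduce the one-sided theorem for quasiconvex piecewise smooth targets. {\bf Fourth}, one elementary domain shows, for all $p<\infty$ at once, that the target cannot be arbitrary.
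\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\D$ is the unit disk, $\Y\subset\C$ is a bounded Jordan domain, and $\varphi\colon\partial\D\to\partial\Y$ is a homeomorphism. By the Jordan--Sch\"onflies theorem, $\varphi$ is the restriction of a homeomorphism of the plane. Koski and Onninen \cite{KO} asked when this can be reconciled with Sobolev regularity.

\begin{problem}
Determine the targets $\Y$ and exponents $p$ with the following property: whenever $\varphi$ extends to a continuous map of $\overline\D$ in $\W^{1,p}(\D,\C)$, it also extends to a homeomorphism of $\C$ in $\W^{1,p}_{\loc}(\C,\C)$.
\end{problem}

For $1<p<\infty$ the trace theorem \cite{Do,Ga} identifies the hypothesis with the \emph{$p$-Douglas condition}
\begin{equation}\label{douglas}
\int_{\partial\D}\int_{\partial\D}\frac{|\varphi(\xi)-\varphi(\eta)|^p}{|\xi-\eta|^p}\,|d\xi|\,|d\eta|<\infty ,
\end{equation}
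called the \emph{Douglas condition} when $p=2$. As in \cite{KO}, the $1$-Douglas condition means only that $\varphi$ is integrable, so it always holds. The problem comes from Nonlinear Elasticity and Geometric Function Theory, where one minimizes an energy among homeomorphisms with given boundary values and needs at least one competitor.

The following answers are established in \cite{KO}, which builds on \cite{KKO,KOext,Zh}. Our purpose is to give them simpler proofs.

\begin{center}
\smallskip
\begin{tabular}{|l||c|c|c|c|}
\hline
$\partial\Y$ & $1\le p<2$ & $p=2$ & $2<p<\infty$ & See\\
\hline
Arbitrary & No & No & No & Section \ref{s:example}\\
Quasicircle & Yes & Yes & Yes & Sections \ref{s:disk}, \ref{s:quasi}\\
Piecewise smooth & Yes & Iff \eqref{dini} & Yes & Section \ref{s:smooth}\\
\hline
\end{tabular}
\smallskip
\end{center}

Koski, Onninen and Xu \cite{KOX} later showed that, for $1<p<\infty$, a homeomorphic $\W^{1,p}$-extension to $\overline\D$ exists exactly when \eqref{douglas} holds for the internal distance of $\Y$. The case $p=1$ was settled by Koskela, Li, Zhou and Zhu \cite{KLZZ}. The constructions in \cite[Theorem 3.1]{KO} and \cite{KOX} cut $\Y$ into infinitely many cells and fill each cell using Kovalev's theorem on Lipschitz homeomorphic extension \cite{Ko}. We neither use nor reprove these criteria for general domains. For the targets in the table, explicit formulas replace both the dyadic cells and Kovalev's theorem.

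\subsection{Unrestricted targets}
Zhang \cite{Zh} gave a negative answer for $p\le2$. In \cite[Theorem 1.2]{KO} a counterexample is built for each $p<\infty$ from tubes around snowflake curves. We keep the idea of a narrow winding corridor, but bound it by the graphs of two elementary functions.

\begin{theorem}\label{t:example}
There are $\Y$ and $\varphi$ such that $\varphi$ satisfies the $p$-Douglas condition for every $p<\infty$, but has no homeomorphic extension in $\W^{1,1}_{\loc}(\C,\C)$.
\end{theorem}

\subsection{Targets bounded by a quasicircle}
The curve $\partial\Y$ is a \emph{quasicircle}, and $\Y$ a \emph{quasidisk}, if some quasiconformal homeomorphism of $\C$ takes $\D$ onto $\Y$. By Ahlfors' theorem \cite{Ah}, this holds if and only if any two points $a,b\in\partial\Y$ are joined by a subarc of diameter at most $C|a-b|$. The next result is \cite[Theorem 1.3]{KO}.

\begin{theorem}\label{t:quasi}
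Suppose that $\Y$ is a quasidisk, $1\le p<\infty$, and $\varphi$ satisfies the $p$-Douglas condition. Then $\varphi$ extends to a homeomorphism $h$ of $\C$ in $\W^{1,p}_{\loc}(\C,\C)$.
\end{theorem}

Our extension does not depend on $p$. For all $x$ and all small $y>0$ it satisfies
\begin{equation}\label{pointwise}
|Dh(e^{ix-y})|\le C\,\frac{|\varphi(e^{i(x+y)})-\varphi(e^{i(x-y)})|}{y},
\end{equation}
so its energy near the circle is bounded by the Douglas integral itself.

We take $h=f\circ H$, where $f$ is the Riemann map and $H$ is a self-map of the disk. The closest earlier argument is that of Koskela, Koski and Onninen \cite{KKO} for $p<2$. They compose a quasiconformal map with a piecewise affine extension satisfying a weighted integral estimate. Conformal maps are also composed with self-maps of the disk in \cite{Ko,KLZZ}. Our $H$ is the extension of Beurling and Ahlfors \cite{BA} with a different kernel, and changing the kernel is itself a familiar device, see \cite{FKP}. What we add is the estimate \eqref{key}. It says that a kernel vanishing to high order makes $DH$ small exactly where $f'\circ H$ may be large, for every circle homeomorphism.

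\subsection{Targets bounded by a piecewise smooth curve}
We call a Jordan curve \emph{piecewise smooth} if it is a finite union of compact regular $\mathscr C^1$-arcs. This includes the piecewise $\mathscr C^2$-curves of \cite{KO}, as well as all power cusps. The next two results are \cite[Theorems 1.5--1.7]{KO}. There they are proved by deforming the boundary values through a modified $p$-harmonic function and then applying Kovalev's theorem, with the case $p<2$ taken from \cite{KOext}.

\begin{theorem}\label{t:smooth}
Suppose that $\partial\Y$ is piecewise smooth, $1\le p<\infty$, $p\neq2$, and $\varphi$ satisfies the $p$-Douglas condition. Then $\varphi$ extends to a homeomorphism of $\C$ in $\W^{1,p}_{\loc}(\C,\C)$.
\end{theorem}

A \emph{modulus of continuity} of $\varphi$ is a function $\omega$ with $|\varphi(\xi)-\varphi(\eta)|\le\omega(|\xi-\eta|)$.

\begin{theorem}\label{t:two}
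Suppose that $\partial\Y$ is piecewise smooth and $\varphi$ satisfies the Douglas condition. Then $\varphi$ extends to a homeomorphism of $\C$ in $\W^{1,2}_{\loc}(\C,\C)$ if and only if it has a modulus of continuity with
\begin{equation}\label{dini}
\int_0^1\omega(t)^2\,\frac{dt}{t}<\infty .
\end{equation}
\end{theorem}

\subsection{Extension to one side}
At an inward cusp, the Douglas condition does not even guarantee a homeomorphic $\W^{1,2}$-extension to the disk \cite[Example 1.4]{KO}. Such cusps are absent if $\Y$ is \emph{quasiconvex}, that is, if any $a,b\in\Y$ are joined in $\Y$ by a path of length at most $C|a-b|$. Our last result is \cite[Theorem 1.9]{KO}.

\begin{theorem}\label{t:one}
Suppose that $\Y$ is quasiconvex and $\partial\Y$ is piecewise smooth. Then $\varphi$ extends to a homeomorphism $\overline\D\to\overline\Y$ in $\W^{1,2}(\D,\C)$ if and only if it satisfies the Douglas condition.
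\end{theorem}

\subsection*{Notation}
We put $\gamma(x)=\varphi(e^{ix})$. For a function $g$ on $\R$, let
\[
\Delta_yg(x)=g(x+y)-g(x-y),\qquad
\E_p(g)=\int_0^1\!\!\int_0^{2\pi}\frac{|\Delta_yg(x)|^p}{y^p}\,dx\,dy .
\]
Since $\varphi$ is bounded, \eqref{douglas} is equivalent to $\E_p(\gamma)<\infty$, and only small $y$ matter. Constants $C$ may depend on the fixed data, but not on the variables.

\section{Extending to the disk}\label{s:disk}

This section contains the construction on which the positive results rest.

\begin{lemma}\label{l:disk}
Let $N\ge2$, and let $\psi$ be an increasing homeomorphism of $\R$ with $\psi(x+2\pi)=\psi(x)+2\pi$. There is a homeomorphism $H$ of $\overline\D$ onto itself, locally Lipschitz in $\D$, with $H(0)=0$ and $H(e^{ix})=e^{i\psi(x)}$, which has the following property. If $z=e^{ix-y}$ with $0<y\le1$, and
\[
\ell=\Delta_y\psi(x),\qquad d=1-|H(z)|,
\]
then
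\begin{equation}\label{key}
|H(z)-e^{i\psi(x)}|\le C\ell
\qquad\text{and}\qquad
|DH(z)|\le C\,\frac dy\Big(\frac\ell d\Big)^{1/N}.
\end{equation}
\end{lemma}

\begin{proof}
For $x\in\R$ and $y\ge0$ define the averages
\[
\alpha=N\!\int_0^1\psi(x+ty)(1-t)^{N-1}dt,\qquad
\beta=N\!\int_0^1\psi(x-ty)(1-t)^{N-1}dt,
\]
and set
\[
u=\frac{\alpha+\beta}2,\qquad v=(N+1)\frac{\alpha-\beta}2,\qquad
H(e^{ix-y})=e^{iu-v},\qquad H(0)=0 .
\]

\smallskip\noindent\emph{Step 1.} The map $H$ is a homeomorphism.

Take two distinct points $(x,y)$ and $(x',y')$ with $x\le x'$. If $y\le y'$, then $\alpha(x,y)<\alpha(x',y')$. If $y>y'$, then $\beta(x,y)<\beta(x',y')$. So $(x,y)\mapsto(u,v)$ is injective. Adding $2\pi$ to $x$ adds $2\pi$ to $u$ and leaves $v$ unchanged. Hence $H$ is well defined and injective.

The factor $N+1$ makes $v=y$ when $\psi$ is the identity. In general $\psi(x)-x$ is bounded, so $v-y$ is bounded and $H$ is continuous at $0$. As $v\ge0$, the map $H$ is a continuous injection of $\overline\D$ into itself. Its boundary values $e^{i\psi(x)}$ have degree one, so it is onto.

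\smallskip\noindent\emph{Step 2.} The estimates.

Let $y>0$ and $\kappa(s)=(1-|s-x|/y)_+$. Integration by parts gives
\[
\alpha=\psi(x)+\int_x^{x+y}\kappa^N\,d\psi,\qquad
\beta=\psi(x)-\int_{x-y}^{x}\kappa^N\,d\psi ,
\]
so $\alpha-\beta=\int\kappa^N d\psi$. To differentiate $\alpha$, fix $a<x$ and write
\[
\alpha=\psi(a)+\int_a^\infty\Big(1-\frac{(s-x)_+}y\Big)_+^N\,d\psi(s).
\]
The integrand is locally Lipschitz in $(x,y)$, uniformly in $s$. It is $\mathscr C^1$ where $x\ne s$, and $d\psi$ has no atoms. Thus $\alpha$ is $\mathscr C^1$ and we may differentiate under the integral. The gradient of the integrand has length at most $2N\kappa^{N-1}/y$ for $s>x$, and vanishes for $s<x$. The function $\beta$ is treated symmetrically. H\"older's inequality now yields
\[
|\nabla\alpha|+|\nabla\beta|\le\frac{2N}y\int_{x-y}^{x+y}\kappa^{N-1}d\psi
\le\frac{2N}{y}\,(\alpha-\beta)^{1-1/N}\ell^{1/N}.
\]
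Consequently
\begin{equation}\label{DH}
|DH(z)|=e^{y-v}\,|D(u,v)|\le\frac Cy\,v^{1-1/N}\ell^{1/N}.
\end{equation}
Both $\alpha$ and $\beta$ lie in $[\psi(x-y),\psi(x+y)]$. Hence $|u-\psi(x)|\le\ell$ and $v\le C\ell$, which gives the first estimate in \eqref{key}. Moreover $\ell\le2y+2\pi$. For $y\ge1$, therefore, \eqref{DH} shows that $DH$ is bounded, so $H$ is Lipschitz near $0$. For $y\le1$ the function $v$ is bounded, so $v\le C(1-e^{-v})=Cd$, and \eqref{DH} gives the second estimate in \eqref{key}.
\end{proof}

\section{Extending across a quasicircle}\label{s:quasi}

Here we prove Theorem \ref{t:quasi}. We use two classical facts.

\begin{itemize}
\item[(Q1)] A conformal map of $\D$ onto a quasidisk extends to a quasiconformal homeomorphism of $\C$. See \cite{Ah} or \cite[Chapter II, \S8]{LV}.
\item[(Q2)] A quasiconformal homeomorphism $f$ of $\C$ is power quasisymmetric. Thus there are $C$ and $N\ge2$ such that, for all bounded sets $A\subset B$ with $\diam A>0$,
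\[
\frac1C\Big(\frac{\diam A}{\diam B}\Big)^{N}\le\frac{\diam f(A)}{\diam f(B)}\le C\Big(\frac{\diam A}{\diam B}\Big)^{1/N}.
\]
See \cite[Chapter 3]{AIM} and \cite[Chapters 10 and 11]{He}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:quasi}]
\emph{Step 1.} The interior.

Assume that $0\in\Y$. Let $f\colon\D\to\Y$ be a Riemann map with $f(0)=0$, extend it by (Q1), and take $N$ from (Q2). Replacing $\varphi(z)$ by $\varphi(\bar z)$ if necessary, we have $\gamma(x)=f(e^{i\psi(x)})$ with $\psi$ as in Lemma \ref{l:disk}. Then
\[
h=f\circ H
\]
is a homeomorphism $\overline\D\to\overline\Y$ which extends $\varphi$, fixes $0$, and is locally Lipschitz in $\D$.

Let $y$ be so small that $\ell\le\pi$ for all $x$, and put $w=H(z)$. Consider the disk $A\subset\D$ with center $w$ and radius $d$, and the two-point set $A'=\{e^{i\psi(x\pm y)}\}$. By the first estimate in \eqref{key}, both lie in a disk $B$ of radius $C\ell$. Also $\diam A'\ge2\ell/\pi$. Cauchy's estimate and two applications of (Q2) give
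\[
d\,|f'(w)|\le\diam f(A)\le C\Big(\frac d\ell\Big)^{1/N}\diam f(B)
\le C\Big(\frac d\ell\Big)^{1/N}|\Delta_y\gamma(x)| .
\]
Multiply this by the second estimate in \eqref{key}. Both $d$ and $\ell$ cancel, and we obtain
\[
|Dh(z)|\le C\,\frac{|\Delta_y\gamma(x)|}{y},
\]
which is \eqref{pointwise}. So $h\in\W^{1,p}(\D,\C)$ as soon as $\E_p(\gamma)<\infty$.

For $p>1$ this is the hypothesis. For $p=1$ it is automatic. Indeed, (Q2) for $A'\subset\overline\D$ gives $|\Delta_y\gamma|\le C\ell^{1/N}$, and $\int_0^{2\pi}\ell\,dx=4\pi y$. By H\"older's inequality, $\int_0^{2\pi}|\Delta_y\gamma|\,dx\le Cy^{1/N}$, so $\E_1(\gamma)<\infty$.

\smallskip\noindent\emph{Step 2.} The exterior.

As in \cite{KO}, we use the inversion $\tau(z)=1/\bar z$. It is bi-Lipschitz on $\partial\Y$. Hence $\tau\circ\varphi$ satisfies the $p$-Douglas condition and parametrizes a quasicircle around $0$. Let $h^*$ be its extension from Step 1, and put $h=\tau\circ h^*\circ\tau$ outside $\D$. Since $h^*(0)=0$, this makes $h$ a homeomorphism of $\C$. It is continuous across $\partial\D$ and of class $\W^{1,p}$ on bounded parts of either side. So it belongs to $\W^{1,p}_{\loc}(\C,\C)$.
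\end{proof}

\section{Extending across a piecewise smooth curve}\label{s:smooth}

We prove Theorems \ref{t:smooth} and \ref{t:two} together. Divide $\partial\Y$ into finitely many smooth arcs meeting only at their endpoints, the \emph{vertices}. On each of these arcs, arc length and chord length are comparable. A vertex is a \emph{cusp} if its two arcs leave it in the same direction. If there are no cusps, the length of the shorter arc is comparable to the chord on the whole curve, which is then a quasicircle. We reduce to this case by a Lipschitz change of the target, a device also used in \cite{KKO,KOext}.

\begin{proof}[Proof of Theorems \ref{t:smooth} and \ref{t:two}]
\emph{Step 1.} Opening the cusps.

At each cusp choose Cartesian coordinates $(s,t)$ and a small square $Q=[-r,r]^2$ containing no other vertex, such that $\partial\Y\cap Q$ consists of the graphs of $g_0,g_1\in\mathscr C^1[0,r]$ with
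\begin{equation}\label{cusp}
g_j(0)=g_j'(0)=0,\qquad|g_j'|\le\tfrac14,\qquad g_0<g_1\ \text{ on }(0,r].
\end{equation}
We take these squares disjoint. Put $b(s)=\min(s,r-s)$ and $\tilde g=g_1+b$. For $0<s<r$, let $\theta(s,\cdot)$ be the piecewise linear function on $[-r,r]$ with values $0,0,1,0$ at the nodes $-r,\ g_0(s),\ \tilde g(s),\ r$. Define
\[
\Lambda(s,t)=\big(s,\ t-b(s)\theta(s,t)\big)\qquad\text{on }(0,r)\times[-r,r],
\]
and let $\Lambda$ be the identity outside these rectangles.

On each vertical segment, $\Lambda$ sends the four nodes to $-r<g_0(s)<g_1(s)<r$. Since also $b(0)=b(r)=0$, it is a homeomorphism of $\C$. The nodes are Lipschitz functions of $s$ and are at least $b(s)/2$ apart. Hence $|\nabla\theta|\le C/b$, and $\Lambda$ is Lipschitz.

The curve $\Lambda^{-1}(\partial\Y)$ is obtained by replacing each graph of $g_1$ with that of $\tilde g$, which meets the graph of $g_0$ at the angle $\pi/4$. This curve is piecewise smooth without cusps, so it is a quasicircle. If $\varphi_0=\Lambda^{-1}\circ\varphi$ satisfies the $p$-Douglas condition, Theorem \ref{t:quasi} gives an extension $h_0$ of $\varphi_0$, and $\Lambda\circ h_0$ is the required extension of $\varphi$. This settles $p=1$.

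Let $p>1$, and let $\sigma(x)$ be the signed length of $\gamma$ between $0$ and $x$. The map $\Lambda^{-1}$ at most doubles the lengths of subarcs of $\partial\Y$. It therefore suffices to show that $\E_p(\sigma)<\infty$.

\smallskip\noindent\emph{Step 2.} Reduction to the vertices.

Let $V\subset\R$ be the set of points that $\gamma$ sends to vertices, and let $\varepsilon<1$ be smaller than all gaps in $V$. For $a\in V$ put $\lambda_\pm(t)=|\sigma(a\pm t)-\sigma(a)|$. This gives finitely many continuous increasing functions, and
\begin{equation}\label{chord}
\lambda_\pm(t)-\lambda_\pm(s)\le C\,|\gamma(a\pm t)-\gamma(a\pm s)|\qquad(0\le s\le t\le\varepsilon).
\end{equation}
If $(x-y,x+y)$ misses $V$, then $\Delta_y\sigma(x)\le C|\Delta_y\gamma(x)|$. Such pairs $(x,y)$ contribute at most $C\E_p(\gamma)$ to $\E_p(\sigma)$. Otherwise $|x-a|<y$ for some $a\in V$, and $\Delta_y\sigma(x)\le\lambda_+(2y)+\lambda_-(2y)$. For given $a$ and $y$, these $x$ fill an interval of length $2y$. Hence $\E_p(\sigma)<\infty$ provided that each $\lambda=\lambda_\pm$ satisfies
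\begin{equation}\label{vertex}
\|\lambda\|^p:=\int_0^\varepsilon\lambda(t)^p\,t^{1-p}\,dt<\infty .
\end{equation}

\smallskip\noindent\emph{Step 3.} Verifying \eqref{vertex}.

For $p<2$ it holds because $\lambda$ is bounded. For $p=2$ it follows from \eqref{dini}, since $\lambda(t)\le C\omega(2\sin(t/2))$ by \eqref{chord}.

For $p>2$ it is an inequality of Hardy type (compare \cite[Lemma 2.1]{KO}), which we prove directly. Put $\delta(t)=\lambda(t)-\lambda(t/2)$. Since $\lambda$ is increasing,
\[
\|\delta\|^p\le2\int_0^\varepsilon\!\!\int_0^{t/2}\Big(\frac{\lambda(t)-\lambda(s)}{t-s}\Big)^pds\,dt,
\]
which is finite by \eqref{chord} and \eqref{douglas}. Now $\lambda(t)=\sum_{k\ge0}\delta(2^{-k}t)$. The triangle inequality and scaling give
\[
\|\lambda\|\le\sum_{k\ge0}2^{-k(p-2)/p}\,\|\delta\|<\infty .
\]
This proves Theorem \ref{t:smooth} and the sufficiency of \eqref{dini}.

\smallskip\noindent\emph{Step 4.} The necessity of \eqref{dini}.

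Let $p=2$, and let $h\in\W^{1,2}_{\loc}(\C,\C)$ be a homeomorphism extending $\varphi$. For $a\in V$, let $S_t$ be the circle with center $e^{ia}$ and radius $t<\varepsilon$. The Jordan curve $h(S_t)$ surrounds $\gamma(a)$ and $\gamma(a\pm t)$. So, for almost every $t$,
\[
\frac{\lambda(t)^2}{t}\le \frac Ct\big(\diam h(S_t)\big)^2\le\frac Ct\Big(\int_{S_t}|Dh|\Big)^2\le C\int_{S_t}|Dh|^2 .
\]
Integration gives \eqref{vertex}, and Step 2 gives $\E_2(\sigma)<\infty$.

Let $\omega(t)=\max\{|\varphi(\xi)-\varphi(\eta)|:|\xi-\eta|\le t\}$. For each $y\le1$ there is an interval $I$ of length $y$ on which $\sigma$ increases by at least $\omega(y/2)$. Then $\Delta_y\sigma(x)\ge\omega(y/2)$ for all $x\in I$. Hence $\int_0^1\omega(y/2)^2\,dy/y\le\E_2(\sigma)<\infty$, and \eqref{dini} follows.
\end{proof}

\section{Extending into a quasiconvex target}\label{s:one}

We turn to Theorem \ref{t:one}. The Douglas condition is necessary by the trace theorem, so only its sufficiency needs proof.

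\begin{proof}[Proof of Theorem \ref{t:one}]
\emph{Step 1.} A model target.

Call a domain a \emph{lens} if it is similar to
\[
\{s+it:\ 0<s<1,\ g_0(s)<t<g_1(s)\},
\]
where $g_0\le g_1$ are Lipschitz on $[0,1]$ and agree exactly at $0$ and $1$. We first extend a boundary homeomorphism $\varphi$ onto such a domain, assuming the Douglas condition.

The Dirichlet integral is invariant under conformal and anticonformal maps. So we may replace $\D$ by the strip $\R\times(0,1)$, in such a way that $\varphi$ takes the line $y=j$ onto the graph of $g_j$ from left to right, for $j=0,1$. The harmonic extension $G$ of $\varphi$ has finite Dirichlet integral. Let $u=\re G$. The maximum principle, applied to $u(x+c,y)-u(x,y)$ for $c>0$, shows that $u$ is strictly increasing in $x$. Also $u$ tends uniformly to $0$ and $1$ at the two ends of the strip. Therefore
\[
h=u+i\big[(1-y)\,g_0(u)+y\,g_1(u)\big]
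\]
is a homeomorphism of the closed strip, with its two ends added, onto the closed lens. It extends $\varphi$, and $|Dh|\le C|\nabla u|+g_1(u)-g_0(u)$. At the point $(x,y)$,
\begin{align*}
g_1(u)-g_0(u)&\le g_1(u(x,1))-g_0(u(x,0))+C\int_0^1|u_y(x,t)|\,dt\\
&\le C\int_0^1|G_y(x,t)|\,dt,
\end{align*}
because $g_j(u(x,j))$ is the imaginary part of $G(x,j)$. By the Cauchy--Schwarz inequality, $\int|Dh|^2\le C\int|DG|^2<\infty$.

\smallskip\noindent\emph{Step 2.} Cutting off the cusps.

Now let $\Y$ be as in the theorem. At each cusp, $\Y$ lies between the two graphs of \eqref{cusp}. Otherwise, as $s\to0$, points of $\Y$ next to $(s,g_0(s))$ and $(s,g_1(s))$ would be at distance $o(s)$, while every path joining them in $\Y$ would have length at least $s$.

The function $\gamma$ has bounded variation, so it is differentiable almost everywhere. Thus a dense set of points $a\in\partial\D$ satisfies
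\begin{equation}\label{good}
|\varphi(\xi)-\varphi(a)|\le C_a|\xi-a|\qquad\text{for all }\xi\in\partial\D .
\end{equation}
For each cusp choose two such points $a_0,a_1$, with $\varphi(a_j)$ on the graph of $g_j$, so that the segment $[\varphi(a_0),\varphi(a_1)]$ has finite slope of modulus greater than $1$. Being steeper than both graphs, this segment is a crosscut of $\Y$, and it cuts off a lens with the cusp as a tip. What remains of $\Y$ has piecewise smooth boundary without cusps, so it is a quasidisk.

The chords $[a_0,a_1]$ are disjoint, and they divide $\D$ correspondingly into finitely many convex pieces. Extend $\varphi$ affinely to each chord. If $\eta$ lies on a chord and $a_j$ is the nearer endpoint, then $|\eta-a_j|\le C|\eta-\xi|$ for all $\xi\in\partial\D$. Together with \eqref{good}, this shows that $|\varphi(\xi)-\varphi(\eta)|/|\xi-\eta|$ is bounded whenever one of the two points lies on a chord. So the Douglas integral of $\varphi$ over the boundary of each piece is finite.

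Each piece is a bi-Lipschitz image of $\D$. Hence Step 1 and Theorem \ref{t:quasi} extend $\varphi$ to a $\W^{1,2}$-homeomorphism of each piece onto the corresponding part of $\Y$. These extensions agree on the chords, and together they form the required map.
\end{proof}

\section{The counterexample}\label{s:example}

\begin{proof}[Proof of Theorem \ref{t:example}]
Let $g_\pm(0)=0$ and
\begin{gather*}
g_\pm(s)=e^{-1/s}\big(\cos e^{1/s}\pm\tfrac12\big),\\
\Y=\{s+it:\ 0<s<1,\ g_-(s)<t<g_+(s)\}.
\end{gather*}
Put $\varphi(e^{\pm ix})=x+ig_\pm(x)$ for $0\le x\le1$. Map the rest of the circle at constant speed onto the vertical side of $\Y$.

For small $\delta>0$ we have $|g_\pm|\le2\delta$ on $[0,1/\log(1/\delta)]$. On the rest of $[0,1]$ we have $|g_\pm'(s)|\le3s^{-2}\le3\log^2(1/\delta)$. Hence $|\varphi(\xi)-\varphi(\eta)|\le C\delta\log^2(1/\delta)$ when $|\xi-\eta|=\delta$, and \eqref{douglas} holds for every $p<\infty$.

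On the vertical line $s=1/\log(k\pi)$, $k=1,2,\dots$, every point of $\overline\Y$ satisfies $(-1)^kt\ge1/(2k\pi)$. A path in $\overline\Y$ from $\varphi(e^{ix})$, $0<x<1$, to the vertical side meets all these lines with $k\pi\le e^{1/x}$. Its length is therefore at least
\[
\sum_{2\le k\le e^{1/x}/\pi}\frac1{k\pi}\ \ge\ \frac1{\pi x}-C .
\]
Any homeomorphic extension $h$ takes the horizontal chord $[e^{ix},e^{i(\pi-x)}]$ to such a path. If $h$ were in $\W^{1,1}(\D,\C)$, it would be absolutely continuous on almost all of these chords, and we would get the contradiction
\[
\int_\D|Dh|\ \ge\ \int_0^1\Big(\frac1{\pi x}-C\Big)\cos x\,dx=\infty .\qedhere
\]
\end{proof}

\end{document}
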